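\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,array,url}
\usepackage[noadjust]{cite}
\newtheoremstyle{mythm}{3pt}{3pt}{}{16pt}{\bfseries}{:}{.5em}{}
\theoremstyle{mythm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title{Locally Repairable Convertible Codes: A Short Proof of the Access Cost Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge, Cai, and Tang bounded from below the numbers of symbols read and written when several codewords are merged into one codeword of a code with $(r,\delta)$-locality. We give a short, self-contained proof of their theorem, for all parameters and for arbitrary conversion maps. The proof lists the coordinates one repair set after another and looks at the first position where two codewords differ. It needs no induction, generalized Hamming weights, or entropy, and it does not assume the Singleton-type bound for locally repairable codes. The same observation also yields their general construction of access-optimal codes, without parity check matrices.
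\end{abstract}

\section{Introduction}

Storage systems protect their data with erasure codes. A locally repairable code (LRC) \cite{gopalan,prakash} has the further advantage that a few lost symbols can be rebuilt from a small set of other symbols. Since the reliability of disks changes with their age, it pays to change the code while the data remain in storage \cite{kadekodi}. Maturana and Rashmi \cite{maturana} introduced \emph{convertible codes} to study the cost of such a change. In the \emph{merge regime}, $t\ge2$ initial codewords become one final codeword, and the \emph{access cost} counts the symbols that are read and written.

For maximum distance separable codes, the optimal access cost was found in \cite{maturana}. Kong \cite{kong} proved a lower bound for final codes with locality $r$. Ge, Cai, and Tang \cite[Theorem 2]{gct} extended it to $(r,\delta)$-locality, and showed how to attain it starting from an optimal LRC \cite[Theorem 3]{gct}. Shi, Fang, and Gao \cite{shi} independently obtained such a bound for linear conversions of initial codes with unequal parameters. Most of the work in \cite{gct} concerns the read cost. Repair sets are selected greedily and divided into two types, and an induction shows that certain of their symbols can be recovered in turn.

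Two general approaches have appeared since. Gruica, Jany, and Kruglik \cite{gjk} bound the cost of linear conversions in terms of the generalized Hamming weights of the final code. They recover the bounds for LRCs by substituting estimates for these weights, which they obtain by applying the Singleton-type bound of \cite{prakash,kamath} to subcodes. This is the shortest earlier route known to us, and it leaves the combinatorics of repair sets to the cited bound. Ge, Cai, and Tang \cite{elp} extend the approach to nonlinear codes and maps by means of entropy/length profiles. This leaves the following question.

\textbf{Question: Can the bound be read off directly from the definition of locality?}

We show that it can. List the coordinates one repair set after another. The first position where two codewords differ must be followed by $d-1$ further positions, where $d$ is the minimum distance, and by $\delta-1$ further positions of the same repair set. At most $r$ out of any $r+\delta-1$ consecutive positions can have this property. Counting them gives the expression in \cite{gct} as it stands, floor included, so no bound on length has to be inverted into a bound on dimension. Table \ref{tab} compares the proofs.

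The theorems below are those of \cite{gct}, and our contribution is their proof. The device of fixing some initial codewords and varying the others comes from \cite{maturana,kong,gct}. Removing from each repair set the coordinates of the earlier ones is standard \cite{gopalan,prakash}, and is also done in \cite[Lemma 7]{gct}. Looking at a first difference is the pivot argument for echelon forms, and is a form of Singleton's argument \cite{singleton}. What we add is to fix the order in advance and to count by intervals. Overlapping or short repair sets then need no separate treatment.

Section \ref{sec:pre} fixes the definitions. Section \ref{sec:bound} proves the lower bound. Section \ref{sec:con} derives the general construction, and Section \ref{sec:end} concludes.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\caption{Routes to the Lower Bound on the Read Access Cost}
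\label{tab}
\begin{tabular}{|c|c|p{10cm}|}
\hline
\textbf{Reference} & \textbf{Conversion map} & \textbf{Ingredients}\\
\hline\hline
\cite{gct} & arbitrary & Greedy selection of repair sets; inductive recovery with two types of sets; comparison of floor expressions\\
\hline
\cite{gjk} & linear & Bound by generalized Hamming weights; Singleton-type bound for subcodes (cited); substitution of one into the other\\
\hline
\cite{elp} & arbitrary & Bound by the entropy/length profile, which remains to be estimated for an LRC\\
\hline
Theorem \ref{thm:bound} & arbitrary & First difference of two codewords; counting by intervals\\
\hline
\end{tabular}
\end{table}

\section{Preliminary}\label{sec:pre}

The following notation is in force in all sections.
\begin{itemize}
\item $[a]=\{1,\dots,a\}$, with $[0]=\emptyset$;
\item An $[n,k,d]_q$ code is a subspace of $\F_q^n$ of dimension $k\ge1$ and minimum distance $d$;
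\item $\bm{x}|_S$ and $\cC|_S$ are the restrictions of a word $\bm{x}$ and a code $\cC$ to a set $S$ of coordinates;
\item $r\ge1$ and $\delta\ge2$ are integers, and $w\triangleq r+\delta-1$.
\end{itemize}

\subsection{Locally Repairable Codes}

\begin{definition}[\cite{gopalan,prakash}]
A nonempty set $S$ of at most $w$ coordinates is a \emph{repair set} of a code $\cC$ if any two codewords that differ on $S$ differ in at least $\delta$ coordinates of $S$. The code is an LRC with \emph{$(r,\delta)_a$-locality} if its repair sets cover all coordinates.
\end{definition}

Locality passes to subcodes and to restrictions: intersect each repair set with the remaining coordinates. For restrictions we use this only when the deleted coordinates are identically zero, or when the remaining ones form a union of repair sets.

\subsection{Convertible Codes}

\begin{definition}[\cite{maturana,gct}]
Let $t\ge2$. A \emph{$(t,1)_q$ convertible code} consists of $[n_I,k]_q$ initial codes $\cC_1,\dots,\cC_t$ on disjoint sets of coordinates, an $[n_F,tk,d]_q$ final code $\cC_F$, and a bijection
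\[
\sigma:\cC_1\times\dots\times\cC_t\to\cC_F .
\]
Each $\cC_i$ has a set $\cU_i$ of \emph{unchanged} coordinates and a set $\cD_i$ of \emph{read} coordinates, which may overlap. The coordinate set of $\cC_F$ is the disjoint union of $\cU_1,\dots,\cU_t$ and a set $\cW$ of \emph{written} coordinates. The word $\sigma(\bm{x}_1,\dots,\bm{x}_t)$ equals $\bm{x}_i$ on $\cU_i$, and its restriction to $\cW$ is a function of $\bm{x}_1|_{\cD_1},\dots,\bm{x}_t|_{\cD_t}$. The \emph{read} and \emph{write access costs} are
\[
\rho_r=\sum_{i=1}^t|\cD_i|,\qquad \rho_w=n_F-\sum_{i=1}^t|\cU_i| .
\]
\end{definition}

The map $\sigma$ need not be linear. If all the codes are LRCs, we speak of a locally repairable convertible code (LRCC).

The bound of \cite{gct} contains a parameter $\phi$, which records the loss in distance caused by locality. We call an integer $\phi$ \emph{admissible} if every $[n,(t-1)k,d']_q$ code with $(r,\delta)_a$-locality and $n\le n_F$ satisfies
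\begin{equation}\label{eq:phi}
d'\le n-(t-1)k+1-\phi .
\end{equation}
The hypothesis in \cite{gct} is that the best distance of an LRC of length $n$ and dimension $\kappa$ equals $n-\kappa+1-\phi(\kappa,r,\delta)$. It implies that $\phi=\phi((t-1)k,r,\delta)$ is admissible, so our statement includes theirs. Corollary \ref{cor:singleton} supplies an explicit admissible value.

\section{Lower Bound on Access Cost}\label{sec:bound}

In this section the final code has $(r,\delta)_a$-locality, the initial codes are arbitrary, $\phi$ is admissible, and
\[
\Delta\triangleq n_F-2d-(t-1)k+2-\phi .
\]
The unchanged symbols are bounded by shortening, as in \cite{kong,gct,gjk}.

\begin{lemma}\label{lem:unchanged}
For each $i\in[t]$, we have $|\cU_i|\le\Delta+d-1$.
\end{lemma}
\begin{IEEEproof}
Since $\cC_F|_{\cU_i}=\cC_i|_{\cU_i}$ has dimension at most $k$, some subcode of $\cC_F$ of dimension $(t-1)k$ vanishes on $\cU_i$. Deleting its identically zero coordinates leaves an LRC of length at most $n_F-|\cU_i|$ and distance at least $d$. By \eqref{eq:phi}, $d\le n_F-|\cU_i|-(t-1)k+1-\phi$, which is the claim.
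\end{IEEEproof}

Next, let $\cC$ be a code with minimum distance $d$ and $(r,\delta)_a$-locality, and let $V$ be a set of its coordinates. List the repair sets in any order $S_1,S_2,\dots$, and split $V$ into the \emph{blocks}
\[
B_j=(V\cap S_j)\setminus(S_1\cup\dots\cup S_{j-1}).
\]
Number the elements of $V$ as $1,\dots,|V|$, taking first $B_1$, then $B_2$, and so on. Call a position \emph{leading} if it is followed by at least $d-1$ positions of $V$, and by at least $\delta-1$ positions of its own block. Let $P$ be the set of leading positions.

\begin{lemma}\label{lem:leading}
The set $P$ has the following properties.
\begin{enumerate}
\item[(i)] Two codewords that agree outside $V$ and on $P$ are equal.
\item[(ii)] For every integer $m\ge0$ with $|V|\le m+d-1$, we have $|P|\le m-(\delta-1)\lfloor m/w\rfloor$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(i) Let two distinct codewords agree outside $V$, and let $p\in B_j$ be the first position where they differ. They differ in at least $d$ positions of $V$, so $d-1$ positions follow $p$. They also differ in at least $\delta$ positions of $V\cap S_j\subseteq B_1\cup\dots\cup B_j$. None of these precedes $p$, so $\delta-1$ of them follow $p$ in $B_j$. Hence $p\in P$.

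(ii) Any $w$ consecutive integers include at least $\delta-1$ that are not in $P$. Indeed, if the leading positions among them lie in one block, there are at most $w-(\delta-1)$ of them. If two of them lie in different blocks, the last $\delta-1$ positions of the earlier block lie between these two and are not leading. Now $P\subseteq[m]$, and $[m]$ contains $\lfloor m/w\rfloor$ disjoint intervals of length $w$.
\end{IEEEproof}

\begin{example}
Let $r=2$, $\delta=3$, and $d=4$, and suppose the blocks have sizes $4,1,3,4,2$. With bars between blocks and $\bullet$ for the leading positions, $V$ reads
\[
\bullet\bullet\circ\circ\;\big|\;\circ\;\big|\;\bullet\circ\circ\;\big|\;\bullet\bullet\circ\circ\;\big|\;\circ\circ .
\]
Any four consecutive positions include at least two that are not leading.
\end{example}

The main theorem follows from the two lemmas.

\begin{theorem}[{\cite[Theorem 2]{gct}}]\label{thm:bound}
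Consider a $(t,1)_q$ convertible code whose $[n_F,tk,d]_q$ final code has $(r,\delta)_a$-locality, and let $\phi$ be admissible. Then
\begin{equation}\label{eq:write}
\rho_w\ge t\bigl(d+(t-1)k-1+\phi\bigr)-(t-1)n_F
\end{equation}
and
\begin{equation}\label{eq:read}
\rho_r\ge
\begin{cases}
tk, & \text{if }\Delta\le0\text{ or }d>n_I-k+1,\\[2pt]
t\left(k-\Delta+(\delta-1)\left\lfloor\dfrac{\Delta}{r+\delta-1}\right\rfloor\right), & \text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Lemma \ref{lem:unchanged} gives $\rho_w\ge n_F-t(\Delta+d-1)$, which is \eqref{eq:write}.

Fix $i$, and let $P$ be the set of leading positions of $V=\cU_i\setminus\cD_i$ in the code $\cC_F$. Suppose $\bm{x},\bm{x}'\in\cC_i$ agree on $\cD_i\cup P$, and convert each of them together with the zero words of the other initial codes. The same values are read both times, so the two final codewords agree outside $V$. They also agree on $P$. By Lemma \ref{lem:leading}(i) they are equal, and so $\bm{x}=\bm{x}'$. Thus a word of $\cC_i$ is determined by its symbols in $\cD_i\cup P$, which gives
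\begin{equation}\label{eq:key}
k\le|\cD_i|+|P| .
\end{equation}

By Lemma \ref{lem:unchanged}, we may apply Lemma \ref{lem:leading}(ii) with $m=\max\{\Delta,0\}$. Hence $P=\emptyset$ if $\Delta\le0$, and $|P|\le\Delta-(\delta-1)\lfloor\Delta/w\rfloor$ if $\Delta>0$. Finally, if $P\ne\emptyset$ then $|P|\le|V|-d+1$, and \eqref{eq:key} gives $k\le n_I-d+1$ because $\cD_i$ and $V$ are disjoint. So $P=\emptyset$ also when $d>n_I-k+1$. Summing \eqref{eq:key} over $i$ proves \eqref{eq:read}.
\end{IEEEproof}

An LRCC with equality in \eqref{eq:write} and \eqref{eq:read} is called \emph{access-optimal}. The explicit form of the bound \cite[Corollary 1]{gct} needs no outside result either, since Lemma \ref{lem:leading} implies the Singleton-type bound of \cite{gopalan,prakash}.

\begin{corollary}\label{cor:singleton}
Every $[n,\kappa,d]_q$ code with $(r,\delta)_a$-locality satisfies
\begin{equation}\label{eq:singleton}
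d\le n-\kappa+1-\bigl(\lceil\kappa/r\rceil-1\bigr)(\delta-1).
\end{equation}
Consequently, Theorem \ref{thm:bound} always holds with $\phi=\bigl(\lceil(t-1)k/r\rceil-1\bigr)(\delta-1)$.
\end{corollary}
\begin{IEEEproof}
Take $V=[n]$, so that $\kappa\le|P|$ by Lemma \ref{lem:leading}(i), and put $a=\lceil\kappa/r\rceil-1$. If $n-d+1\le aw$, then Lemma \ref{lem:leading}(ii) with $m=aw$ gives $\kappa\le ar$, which is false. So $n-d+1>aw$, and the choice $m=n-d+1$ gives $\kappa\le n-d+1-a(\delta-1)$.
\end{IEEEproof}

\begin{remark}
The function $f(m)=m-(\delta-1)\lfloor m/w\rfloor$ is not monotone when $\delta\ge3$. For instance, $f(3)=3$ and $f(4)=2$ when $r=2$ and $\delta=3$. The proof in the arXiv version of \cite{gct} passes from $\Delta_i\le\Delta$ to $f(\Delta_i)\le f(\Delta)$, where $\Delta_i=|\cU_i\setminus\cD_i|-d+1$, and this step needs further justification. It does not arise here, because Lemma \ref{lem:leading}(ii) holds for every nonnegative $m\ge|V|-d+1$.
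\end{remark}

\begin{remark}
The proof treats each initial code separately. If $\cC_i$ has length $n_i$ and dimension $k_i$, replace $n_I$, $k$, and $(t-1)k$ by $n_i$, $k_i$, and $\sum_{j\ne i}k_j$ in the argument for the index $i$. With the value of $\phi$ from Corollary \ref{cor:singleton}, this gives the bound of \cite{shi}, without the assumption that $\sigma$ is linear.
\end{remark}

\section{A General Construction of LRCCs}\label{sec:con}

The construction of \cite{gct} shortens a base code to get the initial codes and punctures it to get the final code. We use the same codes and verify their properties directly. Note that a code of length $gw$ and dimension $\ell r$ attains \eqref{eq:singleton} exactly when its distance is $(g-\ell)w+\delta$. The following structural fact is known \cite{kamath,song}. We obtain it as the case of equality in the count of leading positions.

\begin{lemma}\label{lem:groups}
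Let $\ell\ge2$, and let $\cC$ be a $[gw,\ell r,(g-\ell)w+\delta]_q$ code with $(r,\delta)_a$-locality. Then its coordinates split into $g$ disjoint repair sets of size $w$.
\end{lemma}
\begin{IEEEproof}
Let $V$ consist of all coordinates, and let $b$ be the number of blocks that meet $P$. By Lemma \ref{lem:leading}(i), $\ell r\le|P|\le br$. From each of these $b$ blocks, take its leading positions and the $\delta-1$ positions that follow the last of them. Since $P\subseteq[\ell w-\delta+1]$, all positions taken lie in $[\ell w]$. Therefore
\[
\ell w\ge|P|+b(\delta-1)\ge\ell r+\ell(\delta-1)=\ell w .
\]
Equality forces $b=\ell$ and $|P|=\ell r$. So each of these blocks contributes $w$ positions, and together they fill $[\ell w]$. In particular, the first two nonempty blocks have size $w$.

The order of the repair sets was arbitrary. Listing a given repair set $S$ first shows that $|S|=w$. Listing a different repair set $S'$ second then shows that $|S'\setminus S|=w$, so $S$ and $S'$ are disjoint.
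\end{IEEEproof}

The next theorem contains \cite[Theorem 3]{gct}, where $s>g-\ell$ is assumed in place of $s>h$.

\begin{theorem}\label{thm:con}
Let $t\ge2$, $\ell=ts$, $0\le h\le g-\ell$, and $h<s$, with all parameters integers. Suppose there is a $[gw,\ell r]_q$ code $\cC$ with $(r,\delta)_a$-locality that attains \eqref{eq:singleton}. Then there is an access-optimal $(t,1)_q$ LRCC with $[(s+g-\ell)w,sr]_q$ initial codes and an $[(\ell+h)w,\ell r]_q$ final code. All these codes have $(r,\delta)_a$-locality and attain \eqref{eq:singleton}.
\end{theorem}
\begin{IEEEproof}
\textbf{The base code}: Let $G_1,\dots,G_g$ be the repair sets from Lemma \ref{lem:groups}, and choose $R_j\subseteq G_j$ of size $r$. A codeword that vanishes on $R_j$ vanishes on $G_j$. A codeword that vanishes on $G_1\cup\dots\cup G_\ell$ has weight at most $(g-\ell)w$, and so is zero. Hence $R=R_1\cup\dots\cup R_\ell$ is an information set, that is, restriction to $R$ is a bijection from $\cC$ to $\F_q^{\ell r}$. Put
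\[
\cU_i=\bigcup_{j=(i-1)s+1}^{is}G_j\quad(i\in[t]),\qquad
\cW=\bigcup_{j=\ell+1}^{\ell+h}G_j,\qquad
Q=\bigcup_{j=\ell+1}^{g}G_j .
\]
Let $\cK_i$ be the subcode of $\cC$ that vanishes on $R\setminus\cU_i$. Then $\cK_i$ has dimension $sr$ and is supported on $\cU_i\cup Q$, and $\cC=\cK_1\oplus\dots\oplus\cK_t$.

\textbf{The initial and final codes}: Define
\[
\cC_i=\cK_i|_{\cU_i\cup Q},\qquad \cC_F=\cC|_{\cU_1\cup\dots\cup\cU_t\cup\cW},
\]
where each $\cC_i$ has its own copy of $Q$. These codes have the stated lengths and dimensions, and they inherit the repair sets $G_j$. The distance of $\cC_i$ is at least $(g-\ell)w+\delta$. The code $\cC_F$ arises by deleting $(g-\ell-h)w$ coordinates, so its distance is at least $hw+\delta$. Both values equal the corresponding upper bound in \eqref{eq:singleton}.

\textbf{The conversion}: Extend the initial codewords by zeros, add them in $\cC$, and restrict the sum to the coordinates of $\cC_F$. This is a bijection onto $\cC_F$, given by
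\[
\sigma(\bm{x}_1,\dots,\bm{x}_t)=\Bigl(\bm{x}_1|_{\cU_1},\dots,\bm{x}_t|_{\cU_t},\ \sum_{i=1}^t\bm{x}_i|_{\cW}\Bigr).
\]
The symbols of $\bm{x}_i$ in $R_{\ell+1}\cup\dots\cup R_{\ell+h}$ determine $\bm{x}_i|_{\cW}$. Reading these gives $\rho_r=thr$ and $\rho_w=hw$.

\textbf{Optimality}: Apply Theorem \ref{thm:bound} with $k=sr$, $d=hw+\delta$, and $\phi=((t-1)s-1)(\delta-1)$. Then $\Delta+d-1=sw$, so the right side of \eqref{eq:write} is $n_F-tsw=hw$. Also $\Delta=(s-h-1)w+r>0$, and $d\le n_I-k+1$ because $d$ is at most the distance of $\cC_i$. So the right side of \eqref{eq:read} is $t\bigl(sr-(s-h)r\bigr)=thr$.
\end{IEEEproof}

\section{Conclusion}\label{sec:end}

Once the coordinates are listed by repair sets, two codewords can first differ only at a leading position, and any $r+\delta-1$ consecutive positions include at most $r$ leading ones. Applied to the unchanged symbols that are not read, this gives the read bound of Ge, Cai, and Tang. Applied to all coordinates, it gives the Singleton-type bound, and hence the explicit write bound. Its case of equality gives the structure on which their access-optimal construction rests.

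\end{document}
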